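\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
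\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\lSch}{\mathbf{lSch}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}
\title{Log $h$-descent for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hodge cohomology of a log smooth fs log scheme over a field of characteristic zero can be computed in the log $h$-topology, as conjectured by Opdan, Park, and {\O}stv{\ae}r.
This yields a Du Bois complex for every fs log scheme of finite type.
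Over the complex numbers, it computes the cohomology of the Kato-Nakayama space.
For every proper fs log scheme, its Hodge-to-de Rham spectral sequence degenerates.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero.
Huber and J\"order \cite{HJ} proved that the Hodge cohomology of a smooth scheme over $k$ is unchanged when the Zariski topology is replaced by the $h$-topology.
On a singular scheme, the $h$-cohomology of differential forms recovers the Du Bois complex \cite{DB}.
In this way, $h$-descent carries Hodge theory from smooth schemes to all schemes of finite type.

Opdan, Park, and {\O}stv{\ae}r \cite{OPO} introduced the log $h$-topology in order to do the same in log geometry.
They conjectured that for every log smooth fs log scheme $X$ over $k$, the morphism
\begin{equation}
\label{main}
R\Gamma_{Zar}(X,\Omega^q)\to R\Gamma_{lh}(X,\Omega^q_{lh})
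\end{equation}
is an isomorphism, where $\Omega_{lh}^q$ is the log $h$-sheafification of the presheaf of log $q$-forms.
They derived this by a Gysin argument from two statements that they left open \cite[Conjectures 4.17, 4.18]{OPO}.

The obstacle is that a log $h$-cover can enlarge the log structure, even when $X$ has the trivial one.
The fiber products of such a cover are rarely log smooth, and their log forms have torsion that survives every strict $h$-cover.
An example is the form $2\,dt-t\dlog m$ on the affine line whose log structure is generated by one element $m$ mapping to $t^2$.

We prove that \eqref{main} is an isomorphism, see Theorem \ref{comparison}.
The theorem also applies to reduced ideally log smooth log schemes, such as the special fibers of semistable families.
The main point is a computation on valuation rings.
After the above kind of torsion is divided out, the log forms vanishing along a closed subset no longer depend on the log structure along that subset.
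Hence descent can be checked on one stratum at a time.
We use this to show that subdivisions become isomorphisms on cohomology, and subdivisions in turn make every cover exact.

The same method applies to an arbitrary fs log scheme $X$ of finite type over $k$.
The sheaf $\Omega_{lh}^q$ gives a bounded complex on $X$ with coherent cohomology, which is the $q$th Du Bois complex when the log structure is trivial (Theorem \ref{dubois}).
Its cohomology is $(\P^n,\P^{n-1})$-invariant (Theorem \ref{invariance}).
If $X$ is proper, then the spectral sequence
\[
E_1^{qi}=H^i_{lh}(X,\Omega_{lh}^q)\Rightarrow H_{lh}^{q+i}(X,\Omega_{lh}^\bullet)
\]
degenerates at $E_1$ (Theorem \ref{degeneration}).
For $k=\CC$, the abutment is the cohomology of the Kato-Nakayama space $X^{\log}$ (Theorem \ref{betti}).

\subsection*{Organization of the article}

Section \ref{valuation} contains the computation on valuation rings.
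In Section \ref{strict}, we turn it into a filtration and an excision theorem for strict $h$-cohomology.

Section \ref{subdivision} shows that this cohomology is invariant under subdivisions.
In Section \ref{descent}, we treat exact covers and prove that \eqref{main} is an isomorphism.

The results on arbitrary fs log schemes are in Section \ref{hodge}.
The appendices contain the facts that we need about exact morphisms, toric varieties, and Frobenius lifts.

\subsection*{Related work}

For schemes, the analog of \eqref{main} is due to Geisser \cite[Theorem 4.7]{Gei} for the $eh$-topology and to Huber and J\"order \cite[Corollary 6.5]{HJ} for the $h$-topology.
We use the latter.
In \cite{OPO}, log $v$-descent is proved for log \'etale cohomology with torsion coefficients.
From that proof we take the plan of separating a cover into a subdivision, a strict morphism, and a morphism that changes only the log structure.
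The Zariski cohomology of $\Omega^q$ along dividing covers is considered in \cite[Proposition 4.15]{OPO}.
Our Theorem \ref{dividing} concerns a different cohomology theory and does not use that result.

The idea that log and ordinary differentials almost agree on valuation rings with divisible value group goes back to Gabber and Ramero \cite[Chapter 6]{GR}.
Huber and Kelly \cite{HK} used valuation rings to study the descent of ordinary forms.

Degeneration theorems for log smooth morphisms were proved by Kato \cite{Kato} and by Illusie, Kato, and Nakayama \cite{IKN}.
Once descent is known, our degeneration theorem follows by the method of Deligne and Illusie \cite{DI}.
Shuklin \cite{Shu} put a mixed Hodge structure on the cohomology of $X^{\log}$ by constructing a motive.
We do not compare his Hodge filtration with ours.

\subsection*{Notation and conventions}

We fix a field $k$ of characteristic zero.
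For log geometry, we follow \cite{Ogu}.
Let $\lSch$ be the category of separated fs log schemes of finite type over $k$ with Zariski log structures.
Fiber products are formed in this category, and subschemes carry the induced log structure.
For $X\in \lSch$, we write $\ul{X}$ for the underlying scheme and $\alpha\colon \cM_X\to \cO_X$ for the structure map, and we set
\[
\Omega_X^q:=\Omega_{X/k}^q,
\qquad
\cL_X:=\ol{\cM}_X^\gp\otimes \Q.
\]
Let $\Sch/\ul{X}$ be the category of separated schemes of finite type over $\ul{X}$.

The monoids $P$ in charts are fs with $P^\gp$ torsion free.
We set $\A_P:=\Spec(P\to k[P])$.
If $P$ is sharp, then $\pt_P$ is the origin of $\A_P$.
Let $P^\vee\subset \Hom(P^\gp,\R)$ be the dual cone.
A subdivision $\Sigma$ of $P^\vee$ defines a toric log scheme $\T_\Sigma$ and a proper universally surjective monomorphism $\T_\Sigma\to \A_P$.
For a morphism $X\to \A_P$, we set $X_\Sigma:=X\times_{\A_P}\T_\Sigma$.

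A \emph{log $h$-cover} is a morphism of finite presentation that is universally subtrusive in the category of fs log schemes \cite[Section 3]{OPO}.
Since covers are of finite presentation, the log $h$-cohomology of $X\in \lSch$ can be computed on $\lSch$.
We need only two consequences of the definition.
First, strict $h$-covers and proper universally surjective morphisms are log $h$-covers.
Second, the morphism of schemes underlying a log $h$-cover is an $h$-cover, as one sees by strict base change.

Presheaves of complexes take values in the derived $\infty$-category of $k$-vector spaces and have no cohomology in negative degrees.
For such presheaves, \v{C}ech descent implies descent for hypercovers.

\section{Log forms on valuation rings}
\label{valuation}

We begin by removing some torsion from $\Omega^q$.
This does not change the log $h$-sheafification, and the quotient can be computed on valuation rings.

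\begin{definition}
For a log scheme $X$ over $k$, let $\tOm_X^1$ be the quotient of $\Omega_X^1$ by the $\cO_X$-submodule generated by the local sections
\begin{equation}
\label{relation}
n\,db-b\dlog m,
\end{equation}
where $n\geq 1$, $b\in \cO_X$, $m\in \cM_X$, and $b^n=\alpha(m)$.
We set $\tOm_X^q:=\Wedge^q \tOm_X^1$.
The global sections form a presheaf $\tOm^q$ on $\lSch$.
\end{definition}

If $m$ is a unit, then \eqref{relation} is zero.
Hence $\tOm_X^q=\Omega_X^q$ if the log structure of $X$ is trivial.

\begin{lemma}
\label{samesheaf}
The morphism $\Omega^q\to \tOm^q$ becomes an isomorphism after log $h$-sheafification.
\end{lemma}
\begin{proof}
It is Zariski locally surjective, so it suffices to kill \eqref{relation} by a log $h$-cover.
The section $m$ defines a morphism $X\to \A_\N$.
Pull back the $n$th power map of $\A_\N$ and adjoin the $n$th roots of unity.
Then $m$ has an $n$th root $m'$, and $\prod_{\zeta^n=1}(b-\zeta\alpha(m'))=0$.
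Hence the closed subschemes defined by $b=\zeta\alpha(m')$ form a cover.
On each of them, we have $n\,db=nb\dlog m'=b\dlog m$.
\end{proof}

For the rest of this section, let $V$ be a valuation ring containing $k$ whose fraction field $K$ is algebraically closed.
Let $P$ be a sharp fs monoid, and let $\alpha\colon P\to V$ be a homomorphism sending $P-\{0\}$ into the maximal ideal.
We write $\tOm_{V,P}^q$ for the module of global sections of $\tOm^q$ on $\Spec(P\to V)$, and $\Omega_V^q$ for the module of ordinary forms.
The $V$-module $\Omega_V^1$ is torsion free \cite[Corollary 6.5.21]{GR}.
Hence it is flat, and so are its exterior powers.

A radical ideal $I$ of $V$ is either prime or equal to $V$.
Since every element of $V$ is a square, we have $I^2=I$.

Let $F$ be the face of $P$ consisting of the elements $p$ with $\alpha(p)\neq 0$.
We set
\[
L:=(P^\gp/F^\gp)\otimes \Q,
\qquad
N:=\Omega_V^1\oplus (V\otimes P^\gp).
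\]
Thus $L$ is the stalk of $\cL$ at the generic point.
We write $e_p:=1\otimes p\in N$ for $p\in P^\gp$, and
\[
\rho_p:=e_p-d\alpha(p)/\alpha(p)\in N\otimes_V K
\]
for $p\in F$.
The element $\rho_p$ is additive in $p$.

\begin{lemma}
\label{presentation}
We have $\tOm_{V,P}^1=N/R$, where $R:=\sum_{p\in F}\sqrt{\alpha(p)V}\cdot \rho_p$.
For every prime ideal $I$ of $V$, we have $\tOm_{V,P}^q/I\tOm_{V,P}^q\simeq \tOm_{V/I,P}^q$.
\end{lemma}
\begin{proof}
The module $\Omega_{V,P}^1$ is the quotient of $N$ by the elements $d\alpha(p)-\alpha(p)e_p$.
A section of the log structure has the form $m=(v^n,p)$ with $v\in V^*$ and $p\in P$.
If $b=vb'$, then \eqref{relation} is equal to $v(n\,db'-b'e_p)$.
Hence $\tOm_{V,P}^1$ is the quotient of $N$ by the elements
\begin{equation}
\label{relation2}
n\,db-be_p
\qquad
(p\in P,\ b^n=\alpha(p)).
\end{equation}
This element is zero if $p\notin F$, and it is $-b\rho_p$ if $p\in F$.
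The roots of $\alpha(p)$ generate $\sqrt{\alpha(p)V}$, which gives the first claim.

Since $I^2=I$, we have $dI\subset I\Omega_V^1$, so $\Omega_{V/I}^1=\Omega_V^1/I\Omega_V^1$.
The polynomial $T^n-\alpha(p)$ splits over $V$, so each of its roots in $V/I$ lifts to a root in $V$.
Hence the elements \eqref{relation2} for $V/I$ are the images of those for $V$.
This gives the second claim.
\end{proof}

\begin{proposition}
\label{key}
Let $I$ be a radical ideal of $V$ such that $I\subset \sqrt{\alpha(p)V}$ for all $p\in F$.
For $j\geq 0$, let $W_j\subset I\tOm_{V,P}^q$ be the sum over $i\leq j$ of the images of $I\Omega_V^{q-i}\otimes \Wedge^i P^\gp$.
Then $W_q=I\tOm_{V,P}^q$, and the wedge product induces isomorphisms
\[
I\Omega_V^{q-j}\otimes_\Q \Wedge^j L\xrightarrow{\simeq} W_j/W_{j-1}.
\]
\end{proposition}
\begin{proof}
We may assume $I\neq 0$ and $q\geq 1$.
Choose $p_1,\ldots,p_r\in F$ forming a basis of $F^\gp\otimes \Q$, and choose $l_1,\ldots,l_s\in P^\gp$ mapping to a basis of $L$.
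Consider the submodule
\[
N':=\Omega_V^1\oplus \bigoplus_{i=1}^r V\rho_{p_i}\oplus \bigoplus_{i=1}^s Ve_{l_i}
\]
of $N\otimes_V K$.
By the assumption on $I$ and Lemma \ref{presentation}, we have $I\rho_{p_i}\subset R\subset N$.
In particular, $I\,d\alpha(p_i)/\alpha(p_i)\subset \Omega_V^1$.
Hence $IN'\subset N$ and $IN\subset N'$.
Since $I^2=I$, we obtain $IN=IN'$, and then
\begin{equation}
\label{lattices}
I\Wedge^a N=I\Wedge^a N'
\end{equation}
in $\Wedge^a(N\otimes_V K)$ for all $a\geq 0$.

Write $I\Wedge^q N'=A\oplus B$, where $B$ is the sum of the summands containing some $\rho_{p_i}$, and $A$ is the sum of the other summands.
We set $J:=R\wedge \Wedge^{q-1}N$, so that $\tOm_{V,P}^q=\Wedge^q N/J$.
By \eqref{lattices}, we have
\[
B=\sum_i I\rho_{p_i}\wedge I\Wedge^{q-1}N'\subset J.
\]
On the other hand, $R$ lies in the $K$-span of the $\rho_{p_i}$, so $J\subset B\otimes_V K$.
It follows that $J\cap I\Wedge^q N=B$.
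Hence
\[
I\tOm_{V,P}^q
\simeq
A
=
\bigoplus_j \bigoplus_{i_1<\cdots<i_j} I\Omega_V^{q-j}\wedge e_{l_{i_1}}\wedge \cdots \wedge e_{l_{i_j}}.
\]
Finally, $Ie_{p_i}\subset I\Omega_V^1+R$.
Hence a factor $e_p$ with $p\in F^\gp$ moves an element of $I\Omega_V^{q-j}\otimes \Wedge^j P^\gp$ into $W_{j-1}$.
Therefore $W_j$ is the sum of the above summands with at most $j$ factors $e_{l_i}$, and the claim follows.
\end{proof}

\section{Strict $h$-cohomology}
\label{strict}

In this section, we globalize Proposition \ref{key} on the $h$-site of the underlying scheme.
We then compute the resulting cohomology for the simplest log schemes.

\begin{definition}
For $X\in \lSch$, let $\cW_X^q$ be the $h$-sheaf on $\Sch/\ul{X}$ associated with $T\mapsto \tOm^q(T\times_{\ul{X}}X)$.
For a closed subscheme $i\colon Z\to X$, we set
\begin{gather*}
\cW_{X,Z}^q:=\ker(\cW_X^q\to i_*\cW_Z^q),
\\
D^q(X):=R\Gamma_h(\ul{X},\cW_X^q),
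\qquad
D^q(X,Z):=\fib(D^q(X)\to D^q(Z)).
\end{gather*}
For a morphism $Y\to X$, we abbreviate $D^q(Y,Y\times_X Z)$ to $D^q(Y,Z)$.
\end{definition}

The presheaf of complexes $D^q$ on $\lSch$ is the sheafification of $\tOm^q$ for the topology generated by strict $h$-covers.
In particular, $D^q(X)\simeq D^q(X_\red)$.
For a scheme $S$, we have $D^q(S)=R\Gamma_h(S,\Omega_h^q)$.

The morphisms $\Spec(V)\to \ul{X}$ with $V$ as in Section \ref{valuation} form a conservative family of points of the $h$-topos, see \cite[Section 2]{GL} and \cite{GK}.
The stalk of $\cW_X^q$ at such a point is $\tOm_{V,P}^q$, where $P$ is the stalk of $\ol{\cM}_X$ at the image of the closed point.

\begin{lemma}
\label{stalk}
Let $I$ be the radical of the ideal of $V$ defining the preimage of $Z$.
Then the stalk of $\cW_{X,Z}^q$ at $V$ is $I\tOm_{V,P}^q$.
Furthermore, $D^q(X,Z)\simeq R\Gamma_h(\ul{X},\cW_{X,Z}^q)$.
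\end{lemma}
\begin{proof}
An $h$-sheaf $\cG$ on $\Sch/\ul{Z}$ is invariant under nilpotent thickenings.
Hence the stalk of $i_*\cG$ at $V$ is the stalk of $\cG$ at $V/I$ if $I\neq V$, and it is zero otherwise.
It follows that $i_*$ is exact.
By Lemma \ref{presentation}, $\cW_X^q\to i_*\cW_Z^q$ is surjective and its kernel has the stated stalks.
\end{proof}

\begin{definition}
We say that $(X,Z)$ is a \emph{constant pair with value $L$} if the restriction of $\cL_X$ to $X-Z$ is the constant sheaf with value $L$.
\end{definition}

On every integral closed subscheme of $X$, the sheaf $\cL_X$ is constant over a dense open subset.
Hence for every closed subscheme $Z$, there is a chain of closed subschemes
\begin{equation}
\label{chain}
Z=Z_0\subset Z_1\subset \cdots \subset Z_n=X
\end{equation}
such that each $(Z_a,Z_{a-1})$ is a constant pair and each $Z_a-Z_{a-1}$ is irreducible.
We can do this simultaneously for finitely many log structures on $\ul{X}$.
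The chain gives $D^q(X,Z)$ a finite filtration with graded pieces $D^q(Z_a,Z_{a-1})$.

\begin{proposition}
\label{filtration}
Let $(X,Z)$ be a constant pair with value $L$.
Then $\cW_{X,Z}^q$ has a filtration by $\cO$-submodules $0=W_{-1}\subset \cdots \subset W_q=\cW_{X,Z}^q$ with isomorphisms
\[
W_j/W_{j-1}\simeq \cW_{\ul{X},\ul{Z}}^{q-j}\otimes_\Q \Wedge^j L.
\]
Hence $D^q(X,Z)$ has a filtration with graded pieces $D^{q-j}(\ul{X},\ul{Z})\otimes \Wedge^j L$ for $0\leq j\leq q$.
These data are natural for morphisms $Y\to X$ such that $(Y,Y\times_X Z)$ is a constant pair.
\end{proposition}
\begin{proof}
Let $\cM^\gp$ be the $h$-sheaf associated with $T\mapsto \Gamma(T,\cM^\gp_{T\times_{\ul{X}}X})$.
We set $\cA_j:=\cW_{\ul{X},\ul{Z}}^{q-j}\otimes \Wedge^j \cM^\gp$, and we let $W_j$ be the sum of the images of $\cA_0,\ldots,\cA_j$ in $\cW_{X,Z}^q$.

Let $u\colon \ul{X}-\ul{Z}\to \ul{X}$ be the open immersion.
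We have natural morphisms $\cM^\gp\to u_*L\leftarrow L$.
If the generic point of $\Spec(V)$ does not map to $Z$, then the second morphism is an isomorphism at $V$.
Otherwise, the stalk of $\cW_{\ul{X},\ul{Z}}^{q-j}$ at $V$ is zero.
Hence we obtain two natural surjections
\[
W_j/W_{j-1}\leftarrow \cA_j\to \cW_{\ul{X},\ul{Z}}^{q-j}\otimes \Wedge^j L.
\]
We need to show that they have the same kernel and that $W_q=\cW_{X,Z}^q$.

We check this at a point $V$ whose generic point does not map to $Z$.
Let $I$ be as in Lemma \ref{stalk}, and let $p\neq 0$ be an element of $P$ with $\alpha(p)\neq 0$.
The rank of $\ol{\cM}^\gp$ at the prime ideal $\sqrt{\alpha(p)V}$ is larger than its rank at the generic point.
Since the pair is constant, this prime maps to $Z$, i.e., $I\subset \sqrt{\alpha(p)V}$.
Proposition \ref{key} now gives both claims.
\end{proof}

\begin{proposition}
\label{excision}
Let $f\colon Y\to X$ be a proper morphism in $\lSch$, and let $Z$ be a closed subscheme of $X$.
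If $Y_\red\to X_\red$ is an isomorphism of log schemes over $X-Z$, then $D^q(X,Z)\simeq D^q(Y,Z)$.
\end{proposition}
\begin{proof}
Factor $f$ as $Y\to X':=\ul{Y}\times_{\ul{X}}X\to X$.
For the strict morphism $X'\to X$, the claim is the abstract blow-up sequence for the $h$-sheaf $\cW_X^q$.
The morphism $Y\to X'$ is the identity on the underlying scheme, and $\cL_{X'}\to \cL_Y$ is an isomorphism away from $Z$.
Choose a chain \eqref{chain} in $X'$ beginning with the preimage of $Z$, and apply Proposition \ref{filtration} to each of its steps.
\end{proof}

Consider the natural morphism
\[
c_X\colon R\Gamma_{Zar}(X,\Omega^q)\to D^q(X).
\]
Both sides satisfy strict \'etale descent.

\begin{definition}
We say that $X\in \lSch$ is \emph{standard} if it is Zariski locally of the form $(S,H)\times \pt_P$, where $S$ is a smooth scheme, $(S,H)$ is the log scheme defined by a strict normal crossing divisor $H$, and $P$ is a sharp fs monoid.
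\end{definition}

\begin{proposition}
\label{standard}
If $X$ is standard, then $c_X$ is an isomorphism for all $q$.
\end{proposition}
\begin{proof}
For every $Y\in \lSch$, we have
\[
\Omega_{Y\times \pt_P}^q\simeq \bigoplus_j \Omega_Y^{q-j}\otimes \Wedge^j P^\gp,
\qquad
\cW_{Y\times \pt_P}^q\simeq \bigoplus_j \cW_Y^{q-j}\otimes \Wedge^j P^\gp,
\]
where the second isomorphism is checked on stalks using Lemma \ref{presentation}.
Hence the claim for $Y$ implies the claim for $Y\times \pt_P$.
We may therefore assume $X=(S,H)$, where $H=H_1+\cdots+H_r$ and each smooth divisor $H_i$ is defined by a function $t_i$.

We use induction on $r$.
The case $r=0$ is \cite[Corollary 6.5]{HJ}.
For $r>0$, we set $X':=(S,H-H_r)$.
Let $Z$ and $Z'$ be the divisor $H_r$ with the log structures induced from $X$ and $X'$.
Then $Z\simeq Z'\times \pt_\N$, so the claim holds for $X'$, $Z'$, and $Z$.
The restrictions $\Omega_{X'}^q\to \Omega_{Z'}^q$ and $\Omega_X^q\to \Omega_Z^q$ are surjective, and both kernels are $t_r\Omega_X^q$.
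Proposition \ref{excision} gives $D^q(X',Z')\simeq D^q(X,Z)$.
The claims for $X'$ and $Z'$ thus give $R\Gamma_{Zar}(X,t_r\Omega_X^q)\simeq D^q(X,Z)$.
Combine this with the claim for $Z$.
\end{proof}

If $E$ is a reduced torus-invariant closed subscheme of $\T_\Sigma$, then its ideal is generated by monomials.
Hence $\Omega_E^1$ is the restriction of the free module $\Omega_{\T_\Sigma}^1$.

\begin{corollary}
\label{union}
Let $\Sigma$ be a smooth fan, let $E$ be a reduced torus-invariant closed subscheme of $\T_\Sigma$, and let $X\to E$ be a strict smooth morphism.
Then $c_X$ is an isomorphism for all $q$.
\end{corollary}
\begin{proof}
If $E$ is irreducible or empty, then $X$ is standard.
Otherwise, $E$ is the union of two smaller reduced invariant closed subschemes $E_1$ and $E_2$, and $E_1\cap E_2$ is reduced too.
Let $X_1$, $X_2$, and $X_{12}$ be their preimages in $X$.
Their sheaves of log forms are the restrictions of the locally free sheaf $\Omega_X^q$, so the sequence
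\[
0\to \Omega_X^q\to \Omega_{X_1}^q\oplus \Omega_{X_2}^q\to \Omega_{X_{12}}^q\to 0
\]
is exact.
Proposition \ref{excision} gives the corresponding fiber sequence for $D^q$.
Use induction on the number of orbits in $E$.
\end{proof}

\section{Invariance under subdivisions}
\label{subdivision}

Excision allows us to change the log structure along the boundary of a stratum.
We use this freedom to reduce the study of subdivisions to the case of a log point.

\begin{lemma}
\label{hollow}
Let $S$ be a separated scheme of finite type over $k$, let $P$ be a sharp fs monoid, and let $\Sigma$ be a smooth subdivision of $P^\vee$.
For $X:=S\times \pt_P$, we have $D^q(X)\simeq D^q(X_\Sigma)$.
\end{lemma}
\begin{proof}
By resolution of singularities, Proposition \ref{excision}, and induction on $\dim S$, we may assume that $S$ is smooth.
Then $(X_\Sigma)_\red=S\times E$, where $E$ is the reduced fiber of $\T_\Sigma\to \A_P$ over the origin.
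The sheaf $\Omega_{S\times E}^q$ is the pullback of the locally free sheaf $\Omega_X^q$, and $R\Gamma(E,\cO_E)\simeq k$ by Proposition \ref{toric}.
Hence $X$ and $S\times E$ have the same Zariski cohomology of $\Omega^q$.
Apply Proposition \ref{standard} to $X$ and Corollary \ref{union} to $S\times E$.
\end{proof}

\begin{theorem}
\label{dividing}
For every morphism $X\to \A_P$ in $\lSch$ and every subdivision $\Sigma$ of $P^\vee$, we have $D^q(X)\simeq D^q(X_\Sigma)$.
\end{theorem}
\begin{proof}
Assume first that $X\to \A_P$ is strict and $\Sigma$ is smooth.
Stratify $X$ by the preimages of the torus orbits.
By Proposition \ref{excision}, it suffices to show
\[
D^q(X,Z)\simeq D^q(X_\Sigma,Z)
\]
when $\ul{X}$ maps into the orbit closure $\Spec(k[F])$ for a face $F$ of $P$ and $U:=X-Z$ is the preimage of the orbit $\Spec(k[F^\gp])$.

We set $Q:=P/F$.
The projection $P\to Q$ has a section $s$.
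Indeed, choose a section $s_0$ of $P^\gp\to Q^\gp$ and a homomorphism $\deg\colon Q\to \N$ that is positive on $Q-\{0\}$.
There exists $f\in F$ such that $s_0(x)+f\in P$ for all $x$ in a finite set of generators of $Q$.
Then $s(x):=s_0(x)+\deg(x)f$ is a section.

The elements of $s(Q-\{0\})$ map to zero in $\cO_X$.
Hence $s$ defines a morphism
\[
X\to Y:=\ul{X}\times \pt_Q.
\]
It is an isomorphism over $U$ since $P+F^\gp=F^\gp\oplus s(Q)$.
Let $\Delta$ be the restriction of $\Sigma$ to the face $Q^\vee$ of $P^\vee$.
Over $U$, the two monomorphisms $X_\Sigma\to X$ and $Y_\Delta\to Y$ agree.
Hence the two projections from $X_\Sigma\times_Y Y_\Delta$ are proper and are isomorphisms over $U$.
Proposition \ref{excision} gives
\[
D^q(Y,Z)\simeq D^q(X,Z),
\quad
D^q(Y_\Delta,Z)\simeq D^q(X_\Sigma\times_Y Y_\Delta,Z)\simeq D^q(X_\Sigma,Z),
\]
compatibly with the pullbacks from $Y$.
Lemma \ref{hollow} for $\ul{X}$ and $\ul{Z}$ gives $D^q(Y,Z)\simeq D^q(Y_\Delta,Z)$.
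This proves the first case.

Next, let $X\to \A_P$ be strict and let $\Sigma$ be arbitrary.
Choose a smooth refinement $\Sigma'$ of $\Sigma$.
The first case applies to $X_{\Sigma'}\to X$, and it applies to $X_{\Sigma'}\to X_\Sigma$ Zariski locally on $X_\Sigma$.
Hence $D^q(X)\simeq D^q(X_\Sigma)$.

In general, $X\to \A_P$ factors Zariski locally as $X\to \A_{P'}\to \A_P$, where the first morphism is strict and the second is induced by a homomorphism.
Apply the strict case to the preimage of $\Sigma$ in $P'^\vee$.
\end{proof}

\begin{definition}
\label{monomial}
We say that $X\in \lSch$ is \emph{monomial} if strict \'etale locally it admits a strict smooth morphism to $\Spec(P\to k[P]/k[J])$ for some fs monoid $P$ and radical ideal $J$ of $P$.
\end{definition}

\begin{example}
\label{examples}
Every log smooth $X\in \lSch$ is monomial with $J=\emptyset$, by the chart criterion \cite[Theorem IV.3.3.1]{Ogu}.
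Every reduced union of closed strata of such an $X$ is monomial too.
In particular, so is the special fiber of a strictly semistable family over a smooth curve.
\end{example}

\begin{proposition}
\label{monomialcomparison}
If $X$ is monomial, then $c_X$ is an isomorphism for all $q$.
\end{proposition}
\begin{proof}
We may assume that the morphism in Definition \ref{monomial} exists on $X$.
Choose a smooth subdivision $\Sigma$ of $P^\vee$, and let $\pi\colon X':=(X_\Sigma)_\red\to X$ be the projection.
The sheaf $\Omega_X^q$ is locally free, and $\Omega_{X'}^q\simeq \pi^*\Omega_X^q$.
Proposition \ref{toric} and flat base change give $R\pi_*\cO_{X'}\simeq \cO_X$.
Hence $R\Gamma_{Zar}(X,\Omega^q)\simeq R\Gamma_{Zar}(X',\Omega^q)$.
We also have $D^q(X)\simeq D^q(X')$ by Theorem \ref{dividing}, and $c_{X'}$ is an isomorphism by Corollary \ref{union}.
\end{proof}

\section{Log $h$-descent}
\label{descent}

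After a subdivision, a log $h$-cover is exact.
We show that $D^q$ satisfies descent for two special kinds of exact covers, and then that these suffice.

Let $\cF$ be a presheaf of complexes on $\lSch$.
A morphism is of \emph{universal $\cF$-descent} if $\cF$ satisfies \v{C}ech descent for all its pullbacks.
We will use the following formal properties, see \cite[Lemma 3.1.2]{LZ}.
Such morphisms include those with a section and are closed under composition.
If $fg$ is of universal $\cF$-descent, then so is $f$.
Consequently, the property can be checked after pullback along a morphism of universal $\cF$-descent.

\begin{lemma}
\label{kummer}
For every $n\geq 1$, the morphism $\A_{\frac{1}{n}P}\to \A_P$ is of universal $D^q$-descent.
\end{lemma}
\begin{proof}
Let $f\colon Y\to X$ be a pullback.
It suffices to consider the case where $X$ is defined over a finite extension of $k$ containing the $n$th roots of unity.
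The finite group $G:=\Hom(P^\gp,\mu_n)$ acts on $Y$, and $G\times Y\simeq Y\times_X Y$, see \cite[Section 3]{Ill}.
Hence we need to show $D^q(X)\simeq D^q(Y)^G$.

By \eqref{chain}, it suffices to show $D^q(X,Z)\simeq D^q(Y,Z)^G$ when $(X,Z)$ is a constant pair with value $L$.
Since $f$ is Kummer, $f^{-1}\cL_X\simeq \cL_Y$.
Hence $(Y,Y\times_X Z)$ is a constant pair with value $L$, and $G$ acts trivially on $L$.
By Proposition \ref{filtration}, it suffices to show
\[
R\Gamma_h(\ul{X},\cG)\simeq R\Gamma_h(\ul{Y},\cG)^G
\]
for every $h$-sheaf $\cG$ of $\Q$-vector spaces on $\Sch/\ul{X}$.

The morphisms $\ul{Y}\to \ul{X}$ and $G\times \ul{Y}\to \ul{Y}\times_{\ul{X}}\ul{Y}$ are finite and surjective by Proposition \ref{fiber}.
Hence the $h$-sheaf represented by $\ul{X}$ is the quotient by $G$ of the one represented by $\ul{Y}$.
For the associated free $h$-sheaves, we obtain $\Q(\ul{Y})_G\simeq \Q(\ul{X})$.
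Apply $R\Hom(-,\cG)$.
\end{proof}

\begin{definition}
A morphism $f\colon Y\to X$ in $\lSch$ is \emph{purely logarithmic} if it is exact, $\ul{f}$ is a finite universal homeomorphism, and $\coker(\ol{\cM}_{X,f(y)}^\gp\to \ol{\cM}_{Y,y}^\gp)$ is torsion free for all $y\in Y$.
\end{definition}

\begin{lemma}
\label{purely}
Every purely logarithmic morphism $f\colon Y\to X$ is of universal $D^q$-descent.
\end{lemma}
\begin{proof}
For every pullback of $f$, the groups $A$ in Proposition \ref{fiber} are torsion free.
Hence the pullback is purely logarithmic, and it suffices to show descent for $f$ itself.

Let $Y_\bullet$ be the \v{C}ech nerve of $f$.
Each $\ul{Y_n}\to \ul{X}$ is a finite universal homeomorphism, so it induces an isomorphism on $h$-cohomology.
By \eqref{chain}, it suffices to show descent for $D^q(-,Z)$ when $X-Z$ is irreducible and $\cL_X$ and $\cL_Y$ are constant over $X-Z$.
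Let $L$ and $L'$ be their values.
The map $L\to L'$ is injective since $f$ is exact.
By Proposition \ref{fiber}, $\cL_{Y_n}$ is constant over $X-Z$ with value
\[
L_n:=L'\oplus_L\cdots \oplus_L L'
\qquad
(n+1\text{ factors}).
\]
Proposition \ref{filtration} gives the augmented cosimplicial complex $D^q(X,Z)\to D^q(Y_\bullet,Z)$ a finite filtration with graded pieces
\[
D^{q-j}(\ul{X},\ul{Z})\otimes \big(\Wedge^j L\to \Wedge^j L_\bullet\big).
\]
A linear retraction $L'\to L$ splits the augmented cosimplicial vector space $L\to L_\bullet$.
Hence each graded piece is split, and so it is a limit diagram.
\end{proof}

\begin{theorem}
\label{sheaf}
For every $X\in \lSch$, there is a natural isomorphism
\[
D^q(X)\simeq R\Gamma_{lh}(X,\Omega_{lh}^q).
\]
\end{theorem}
\begin{proof}
Strict $h$-covers are log $h$-covers.
Hence by Lemma \ref{samesheaf}, the right-hand side is the log $h$-sheafification of $D^q$.
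It suffices to show that every log $h$-cover $f\colon Y\to X$ is of universal $D^q$-descent.
This holds for strict $h$-covers by definition.
It holds for $\T_\Sigma\to \A_P$ by Theorem \ref{dividing}, since the \v{C}ech nerve of a monomorphism is constant.

We may assume that $X$ has a chart.
By Proposition \ref{exactification}, after pulling back along a subdivision, we may assume that $f$ is exact.
Localizing again, we may also assume that $X$ has a chart $P$.

Only finitely many isomorphism classes occur among the groups
\[
C_y:=\coker(\ol{\cM}_{X,f(y)}^\gp\to \ol{\cM}_{Y,y}^\gp).
\]
Choose $n\geq 1$ killing all their torsion, and pull back $f$ along $\A_{\frac{1}{n}P}\to \A_P$.
If $b\in \ol{\cM}_{Y,y}^\gp$ is torsion in $C_y$, then $nb=a$ for some $a\in \ol{\cM}_{X,f(y)}^\gp$, and $b-a/n$ is a torsion element of the group $A$ in Proposition \ref{fiber}.
Hence this pullback replaces each $C_y$ with its torsion free quotient.
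By Lemma \ref{kummer}, we may thus assume that all $C_y$ are torsion free.

Now consider the factorization
\[
Y\to \ul{Y}\times_{\ul{X}}X\to X.
\]
The first morphism is purely logarithmic, and the second is a strict $h$-cover.
Apply Lemma \ref{purely}.
\end{proof}

\begin{theorem}
\label{comparison}
Let $X\in \lSch$ be log smooth over $k$, or more generally monomial.
Then for every $q\geq 0$, the natural morphism
\[
R\Gamma_{Zar}(X,\Omega^q)\to R\Gamma_{lh}(X,\Omega_{lh}^q)
\]
is an isomorphism.
In particular, $\Omega^q(X)\simeq \Omega_{lh}^q(X)$.
\end{theorem}
\begin{proof}
Combine Example \ref{examples}, Proposition \ref{monomialcomparison}, and Theorem \ref{sheaf}.
\end{proof}

\section{The log Du Bois complex}
\label{hodge}

We now drop all smoothness assumptions.
The local properties of $\Omega_{lh}^q$ come from the filtration of Section \ref{strict}, and the global ones come from hypercovers by standard log schemes.

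\begin{definition}
For $X\in \lSch$, the \emph{$q$th log Du Bois complex} $\ul{\Omega}_X^q$ is the derived direct image of $\Omega_{lh}^q$ on the Zariski site of $X$.
We also set
\[
d(X):=\max_{x\in X}\big(\dim \ol{\{x\}}+\dim_\Q \cL_{X,x}\big).
\]
\end{definition}

\begin{theorem}
\label{dubois}
Suppose $X\in \lSch$.
\begin{enumerate}
\item[\textup{(1)}] If the log structure of $X$ is trivial, then $R\Gamma_{lh}(X,\Omega_{lh}^q)\simeq R\Gamma_h(X,\Omega_h^q)$, and $\ul{\Omega}_X^q$ is the usual Du Bois complex.
\item[\textup{(2)}] The complex $\ul{\Omega}_X^q$ is bounded and has coherent cohomology sheaves.
\item[\textup{(3)}] If $k=\CC$, $\ul{X}$ is projective, and $\cA$ is an ample line bundle, then we have $H^i(X,\ul{\Omega}_X^q\otimes \cA)=0$ for $i+q>d(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The isomorphism is a special case of Theorem \ref{sheaf}.
The derived direct image of $\Omega_h^q$ is the Du Bois complex by \cite[Section 7]{HJ}.

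(2) Choose a chain \eqref{chain} with $Z=\emptyset$.
Let $S_a$ be the reduced closure of $Z_a-Z_{a-1}$ in $\ul{X}$, and we set $T_a:=S_a\cap \ul{Z_{a-1}}$.
By Theorem \ref{sheaf} and Propositions \ref{filtration} and \ref{excision}, $\ul{\Omega}_X^q$ is a finite iterated extension of the complexes
\[
\fib(\ul{\Omega}_{S_a}^{q-j}\to \ul{\Omega}_{T_a}^{q-j})\otimes \Wedge^j L_a,
\]
where $L_a$ is the value of $(Z_a,Z_{a-1})$.
These are bounded with coherent cohomology.

(3) For a projective scheme $S$ over $\CC$, we have $H^i(S,\ul{\Omega}_S^b\otimes \cA)=0$ whenever $i+b>\dim S$, see \cite[Expos\'e V]{GNPP}.
Apply this to the above complexes, using $\dim T_a<\dim S_a$ and $\dim S_a+\dim L_a\leq d(X)$.
\end{proof}

\begin{definition}
A \emph{stratified cover} is a proper morphism $Y\to X$ in $\lSch$ such that $X$ is a finite union of reduced locally closed subschemes, over each of which the morphism has a strict section.
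\end{definition}

Stratified covers are closed under pullbacks and compositions.
They are proper and universally surjective, so they are log $h$-covers.

\begin{proposition}
\label{hypercover}
Every $X\in \lSch$ has a hypercover $Y_\bullet\to X$ for the class of stratified covers such that all $Y_n$ are standard.
\end{proposition}
\begin{proof}
By the usual inductive construction \cite[Section 6.2]{Del}, it suffices to find a stratified cover $Y\to X$ with $Y$ standard.
By noetherian induction, it suffices to assume that $\ul{X}$ is integral and to find a proper morphism $Y\to X$ with $Y$ standard that is an isomorphism over a dense open subscheme.

Choose a dense open subscheme $U$ of $X$ such that $\ul{U}$ is smooth and $U\simeq \ul{U}\times \pt_P$.
Choose a resolution $S\to \ul{X}$ that is an isomorphism over $\ul{U}$ and such that $H:=S-\ul{U}$ is a strict normal crossing divisor.
Let $u\colon \ul{U}\to S$ be the inclusion, and fix a homomorphism $\deg\colon P\to \N$ that is positive on $P-\{0\}$.
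For $n\geq 0$, consider the sheaf of monoids
\[
\cM_n:=\{(f,p)\in u_*\cO_U^*\oplus P:\operatorname{div}(f)+n\deg(p)H\geq 0\}.
\]
It is a log structure on $S$, where $\alpha(f,0):=f$ and $\alpha(f,p):=0$ for $p\neq 0$.
If $t$ is a local equation of $H$, then $(f,p)\mapsto (ft^{n\deg(p)},p)$ identifies $(S,\cM_n)$ locally with $(S,H)\times \pt_P$.
Hence $(S,\cM_n)$ is standard.

Let $\cM$ be the pullback of $\cM_X$ to $S$.
Restriction to $U$ sends a local section $m$ of $\cM$ to a pair $(f,p)$.
If $p=0$, then $f=\alpha(m)$ is regular, so $(f,p)\in \cM_n$ for all $n$.
If $p\neq 0$, then $\alpha(m)=0$, and $(f,p)\in \cM_n$ for large $n$.
Since $S$ is covered by finitely many fs charts, we obtain a morphism of log structures $\cM\to \cM_n$ for large $n$.
Take $Y:=(S,\cM_n)$.
\end{proof}

For such a hypercover, Proposition \ref{standard} and Theorem \ref{sheaf} give
\begin{equation}
\label{simplicial}
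R\Gamma_{lh}(X,\Omega_{lh}^q)\simeq R\Gamma_{Zar}(Y_\bullet,\Omega^q),
\qquad
R\Gamma_{lh}(X,\Omega_{lh}^\bullet)\simeq R\Gamma_{Zar}(Y_\bullet,\Omega^\bullet).
\end{equation}

\begin{theorem}
\label{invariance}
For every $X\in \lSch$ and $n\geq 1$, we have
\[
R\Gamma_{lh}(X,\Omega_{lh}^q)\simeq R\Gamma_{lh}(X\times (\P^n,\P^{n-1}),\Omega_{lh}^q).
\]
\end{theorem}
\begin{proof}
By Proposition \ref{hypercover}, we may assume that $X$ is standard.
Then the product is standard too, so both sides are Zariski cohomology.
For $1\leq j\leq n$, the sheaf of log $j$-forms on $(\P^n,\P^{n-1})$ is a sum of copies of $\cO(-j)$ and has no cohomology.
Apply the K\"unneth formula.
\end{proof}

\begin{theorem}
\label{degeneration}
If $X\in \lSch$ is proper over $k$, then the spectral sequence
\[
E_1^{qi}=H_{lh}^i(X,\Omega_{lh}^q)\Rightarrow H_{lh}^{q+i}(X,\Omega_{lh}^\bullet)
\]
degenerates at $E_1$.
\end{theorem}
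\begin{proof}
The $E_1$-terms are finite dimensional by Theorem \ref{dubois}(2).
Hence it suffices to compare dimensions in each total degree $n$.
Choose $Y_\bullet$ as in Proposition \ref{hypercover}.
Let $Y$ be the finite semi-simplicial log scheme consisting of $Y_0,\ldots,Y_{n+1}$ and their face maps.
It has the same cohomology as $Y_\bullet$ in degrees at most $n$.
By \eqref{simplicial}, we need to show
\begin{equation}
\label{count}
\dim H^n(Y,\Omega^\bullet)=\sum_q \dim H^{n-q}(Y,\Omega^q).
\end{equation}

Spread out $Y$ over a subring $A$ of $k$ that is smooth over $\Z$.
We may assume that each term is proper over $A$ and is locally of the form $(S,H)\times \pt_P$ with $S$ smooth over $A$ and $H$ a relative strict normal crossing divisor.
After localizing $A$, all Hodge and de Rham cohomology modules of the model are free, so they commute with base change.
Choose a closed point of $\Spec(A)$ whose residue field $\kappa$ has characteristic larger than the ranks of $\Omega_{Y_0}^1,\ldots,\Omega_{Y_{n+1}}^1$.
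This point lifts to $W_2(\kappa)$.
Proposition \ref{frobenius} gives \eqref{count} over $\kappa$, and hence over $k$.
\end{proof}

\begin{theorem}
\label{betti}
Assume $k=\CC$.
For every $X\in \lSch$, there is an isomorphism
\[
R\Gamma_{lh}(X,\Omega_{lh}^\bullet)\simeq R\Gamma(X^{\log},\CC).
\]
If $X$ is proper, then $\dim H^n(X^{\log},\CC)=\sum_{q+i=n}\dim H^i(X,\ul{\Omega}_X^q)$.
\end{theorem}
\begin{proof}
We set $B(X):=R\Gamma(X^{\log},\CC)$.
A proper morphism of log schemes induces a proper map of Kato-Nakayama spaces.
Hence Proposition \ref{excision} holds for $B$ by proper base change.
For $Y\to X$ and $Z$ as in that proposition, the morphism $Y\amalg Z\to X$ is then of universal $B$-descent.
Indeed, $B(-,Z)$ is constant on its \v{C}ech nerve, and the morphism has a section over $Z$.

We claim that every stratified cover $Y\to X$ is of universal $B$-descent.
Choose a nonempty open subscheme $U$ of $X$ with a strict section over $U_\red$.
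Let $Y'$ be the closure of its image in $Y$, and we set $Z:=X-U$.
By the previous paragraph and noetherian induction, both morphisms in
\[
Y'\amalg (Y\times_X Z)\to Y'\amalg Z\to X
\]
are of universal $B$-descent.
Their composition factors through $Y$, which proves the claim.

Hence $B(X)\simeq R\Gamma(Y_\bullet^{\log},\CC)$ for $Y_\bullet$ as in Proposition \ref{hypercover}.
If $Y$ is locally strict smooth over a closed subscheme of $\A_P$ defined by an ideal of $P$, then by \cite[Theorem 0.2(2)]{KN} and its proof, the natural morphisms
\[
R\Gamma_{Zar}(Y,\Omega^\bullet)\to R\Gamma(Y^{\log},\Omega^{\bullet,\log})\leftarrow R\Gamma(Y^{\log},\CC)
\]
are isomorphisms.
Here, $\Omega^{\bullet,\log}$ is the de Rham complex of the ringed space $Y^{\log}$.
Apply this to each $Y_n$ and use \eqref{simplicial}.
The last statement follows from Theorem \ref{degeneration}.
\end{proof}

\appendix

\section{Exact morphisms}

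The two results here are well known, and we include the arguments in the form that we need.
Recall that a local homomorphism $P\to Q$ of sharp fs monoids is exact if and only if $Q^\vee\to P^\vee$ is surjective.
In this case, $P^\gp\to Q^\gp$ is injective.
Exact morphisms of fs log schemes are closed under pullbacks.

\begin{proposition}[{cf.\ \cite[Section 2]{Nak}}]
\label{fiber}
Let $Y\to X$ be an exact morphism and $X'\to X$ a morphism in $\lSch$, and we set $Y':=Y\times_X X'$.
Then $\ul{Y'}\to \ul{Y}\times_{\ul{X}}\ul{X'}$ is finite and surjective.

More precisely, fix a geometric point of the target, let $P$, $Q$, and $P'$ be the stalks of $\ol{\cM}_X$, $\ol{\cM}_Y$, and $\ol{\cM}_{X'}$ there, and set $A:=Q^\gp\oplus_{P^\gp}P'^\gp$.
Then the fiber has $\lvert A_\tors\rvert$ points, and the stalk of $\ol{\cM}_{Y'}^\gp$ at each of them is $A/A_\tors$.
\end{proposition}
\begin{proof}
The finiteness follows from the construction of fs fiber products.
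For the other claims, we may assume that $X$, $Y$, and $X'$ are log points over an algebraically closed field $K$.
Choose a splitting of $\cM_X$.
Since $P^\gp\to Q^\gp$ is injective and $K^*$ is divisible, it extends to a splitting of $\cM_Y$.
The morphism $X'\to X$ is given by $P\to P'$ and a character of $P^\gp$, and this character extends to $Q^\gp$ too.
After twisting by it, we may assume that both morphisms are induced by the homomorphisms of monoids.

Let $Q'\subset A$ be the saturated pushout.
Its dual cone is $Q^\vee\times_{P^\vee}P'^\vee$.
An interior point of $P'^\vee$ maps to an interior point of $P^\vee$ since $P\to P'$ is local.
This point lifts to an interior point of $Q^\vee$ by exactness.
Hence $Q'^\vee$ has full dimension, so $Q'^*=A_\tors$, and the nonzero elements of $Q$ and $P'$ are nonunits in $Q'$.
Every nonunit of $Q'$ has a multiple in the ideal generated by these elements.
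It follows that $\ul{Y'}_\red\simeq \Spec(K[A_\tors])$, with characteristic monoid $Q'/A_\tors$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem III.2.6.7]{Ogu}}]
\label{exactification}
Let $Y\to X$ be a morphism in $\lSch$, and let $X\to \A_P$ be strict.
Then $Y_\Sigma\to X_\Sigma$ is exact for some subdivision $\Sigma$ of $P^\vee$.
\end{proposition}
\begin{proof}
Cover $Y$ by finitely many open subschemes with charts $P\to Q_i$, and let $\varphi_i\colon Q_i^\vee\to P^\vee$ be the dual maps.
Choose $\Sigma$ such that $\varphi_i(\tau)$ is a union of cones of $\Sigma$ for every face $\tau$ of every $Q_i^\vee$.
For $\sigma\in \Sigma$, the image of $\tau\cap \varphi_i^{-1}(\sigma)$ is $\varphi_i(\tau)\cap \sigma$.
This is a convex union of faces of $\sigma$, so it is a face.
Hence every cone of the induced subdivision of $Q_i^\vee$ maps onto a cone of $\Sigma$, which gives the exactness.
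\end{proof}

\section{Unions of toric strata}

We use the standard computation of toric cohomology by weights, see \cite[Section 3.5]{Ful}.

\begin{proposition}
\label{toric}
Let $J$ be a radical ideal of $P$, and let $\Sigma$ be a subdivision of $P^\vee$.
If $E$ is the reduced preimage of $\Spec(k[P]/k[J])$ in $\T_\Sigma$, then
\[
R\Gamma(E,\cO_E)\simeq k[P]/k[J].
\]
\end{proposition}
\begin{proof}
Let $\cI$ be the ideal of $E$.
It suffices to show $R\Gamma(\T_\Sigma,\cI)\simeq k[J]$, since the case $J=P$ then gives $R\Gamma(\T_\Sigma,\cO)\simeq k[P]$.

Let $C$ be the convex set of the elements of $P^\vee$ that are positive on $J$.
The orbit of a cone $\sigma\in \Sigma$ lies in $E$ if and only if the relative interior of $\sigma$ lies in $C$.
Otherwise, this relative interior is disjoint from $C$.
For $m\in P^\gp$, consider the convex set
\[
B_m:=\{v\in P^\vee:v(m)<0\}\cup \{v\in C:v(m)=0\}.
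\]
The monomial $m$ is a section of $\cI$ on the affine chart of $\sigma$ if and only if $\sigma\cap B_m=\emptyset$.

Consider the \v{C}ech complex of $\cI$ for the charts of the maximal cones.
Its part of weight $m$ is the cochain complex of a full simplex relative to the nerve of the cover $\{\sigma\cap B_m\}$ of $B_m$.
If $B_m\neq \emptyset$, then this nerve is contractible.
To see this, choose a point in each nonempty intersection, replace $B_m$ with the convex hull of these points, and apply the nerve theorem.
Hence the part of weight $m$ is acyclic if $B_m\neq \emptyset$, and its cohomology is $k$ in degree zero otherwise.
Since $J$ is radical, we have $B_m=\emptyset$ if and only if $m\in J$.
\end{proof}

\section{Frobenius lifts}

Standard log schemes need not be log smooth, so we check that the argument of \cite[Th\'eor\`eme 2.1]{DI} and \cite[Theorem 4.12]{Kato} works for diagrams of them.
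Let $\kappa$ be a perfect field of characteristic $p>0$.
A prime denotes base change along the Frobenius of $\kappa$ or $W_2(\kappa)$, and $\phi\colon Y\to Y'$ denotes the relative Frobenius of a log scheme $Y$ over $\kappa$.

\begin{proposition}
\label{frobenius}
Let $\widetilde{Y}$ be a finite semi-simplicial fs log scheme over $W_2(\kappa)$ with reduction $Y$.
Assume that each term is locally of the form $(S,H)\times \pt_P$, where $S$ is smooth over $W_2(\kappa)$ and $H$ is a relative strict normal crossing divisor, and that its sheaf $\Omega^1$ has rank less than $p$.
Then there is an isomorphism
\[
\bigoplus_q \Omega_{Y'}^q[-q]\simeq \phi_*\Omega_Y^\bullet
\]
in the derived category of $\cO_{Y'}$-modules on the semi-simplicial scheme $\ul{Y'}$.
\end{proposition}
\begin{proof}
Locally, the de Rham complex of a term $T$ of $Y$ is $\Omega_S^\bullet(\log H)\otimes \Wedge^\bullet P^\gp$, with zero differential on the second factor.
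Hence the Cartier isomorphism for $(S,H)$ \cite[Theorem 7.2]{Katz} gives a multiplicative isomorphism
\[
C^{-1}\colon \Omega_{T'}^q\to \mathcal{H}^q(\phi_*\Omega_T^\bullet).
\]
It sends $\dlog m'$ to $\dlog m$, so it is natural.

Frobenius lifts $G\colon \widetilde{T}\to \widetilde{T}'$ exist locally: raise coordinates adapted to $H$ to the $p$th power, and use multiplication by $p$ on $P$.
More generally, let $\tilde{g}\colon \widetilde{T}_1\to \widetilde{T}_2$ be a morphism between terms, and let $G\colon \widetilde{T}_1\to \widetilde{T}_2'$ be a local lift of $\phi g$.
Then $G^*m'=(\tilde{g}^*m)^p(1+pu)$ for some function $u$.
Hence $\zeta_G:=G^*/p$ is a linear map from $\Omega_{T_2'}^1$ to the closed forms on $T_1$, and it induces $g^*C^{-1}$.
Two such lifts differ by a log derivation \cite[Theorem IV.2.2.2]{Ogu}.
This is a linear map $h=G_2-G_1$ from $\Omega_{T_2'}^1$ to $\cO_{T_1}$ such that
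\[
G_2^*m'=G_1^*m'\cdot (1+p\,h(\dlog m')).
\]
It follows that $\zeta_{G_2}-\zeta_{G_1}=d\circ (G_2-G_1)$.

For each term $T$, glue one copy of $\phi_*\cO_T\oplus \Omega_{T'}^1$ for each local Frobenius lift by the rule
\[
(a,\omega)_{G_2}=(a+(G_2-G_1)(\omega),\omega)_{G_1}.
\]
Let $\cE_T$ be the resulting $\cO_{T'}$-module.
For $\tilde{g}$ as above and local Frobenius lifts $G_i$ of $\widetilde{T}_i$, we set
\[
g^*(a,\omega)_{G_2}:=(g^*a+(G_2\tilde{g}-\tilde{g}'G_1)(\omega),g'^*\omega)_{G_1}.
\]
Since differences of lifts are additive and natural, this is independent of the lifts and is compatible with compositions.
Hence we obtain an extension $\cE$ of $\Omega_{Y'}^1$ by $\phi_*\cO_Y$ on $Y'$.
The formula $(a,\omega)_G\mapsto da+\zeta_G(\omega)$ respects the gluing and the maps $g^*$.
It defines the right arrow in the diagram of complexes
\[
\Omega_{Y'}^1[-1]\xleftarrow{\simeq}[\phi_*\cO_Y\to \cE]\to \phi_*\Omega_Y^\bullet.
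\]
The resulting morphism in the derived category induces $C^{-1}$ on $\mathcal{H}^1$.

The module $\Omega_{Y'}^1$ is flat.
For $q<p$, take the $q$th tensor power of this morphism, precompose with the antisymmetrization $\Omega_{Y'}^q\to (\Omega_{Y'}^1)^{\otimes q}$, and compose with the wedge product.
We obtain $\Omega_{Y'}^q[-q]\to \phi_*\Omega_Y^\bullet$ inducing $C^{-1}$ on $\mathcal{H}^q$.
The sum of these morphisms is the desired isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Del}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem{DB}
P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981), 41--81.

\bibitem{Ful}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

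\bibitem{GK}
O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015), 4667--4680.

\bibitem{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{Gei}
T.~Geisser, \emph{Arithmetic cohomology over finite fields and special values of $\zeta$-functions}, Duke Math. J. 133 (2006), 27--57.

\bibitem{GL}
T.~G. Goodwillie and S.~Lichtenbaum, \emph{A cohomological bound for the $h$-topology}, Amer. J. Math. 123 (2001), 425--443.

\bibitem{GNPP}
F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza, and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

\bibitem{HJ}
A.~Huber and C.~J\"order, \emph{Differential forms in the $h$-topology}, Algebr. Geom. 1 (2014), 449--478.

\bibitem{HK}
A.~Huber and S.~Kelly, \emph{Differential forms in positive characteristic, II: cdh-descent via functorial Riemann-Zariski spaces}, Algebra Number Theory 12 (2018), 649--692.

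\bibitem{Ill}
L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque 279 (2002), 271--322.

\bibitem{IKN}
L.~Illusie, K.~Kato, and C.~Nakayama, \emph{Quasi-unipotent logarithmic Riemann-Hilbert correspondences}, J. Math. Sci. Univ. Tokyo 12 (2005), 1--66.

\bibitem{Kato}
K.~Kato, \emph{Logarithmic structures of Fontaine-Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 191--224.

\bibitem{KN}
K.~Kato and C.~Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\mathbb{C}$}, Kodai Math. J. 22 (1999), 161--186.

\bibitem{Katz}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{LZ}
Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

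\bibitem{Nak}
C.~Nakayama, \emph{Logarithmic \'etale cohomology}, Math. Ann. 308 (1997), 365--404.

\bibitem{Ogu}
A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Stud. Adv. Math. 178, Cambridge University Press, 2018.

\bibitem{OPO}
N.~Opdan, D.~Park, and P.~A. {\O}stv{\ae}r, \emph{The logarithmic $h$- and $v$-topologies}, arXiv:2608.06882.

\bibitem{Shu}
G.~Shuklin, \emph{A Voevodsky motive associated to a log scheme}, arXiv:2209.03720.

\end{thebibliography}

\end{document}
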